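\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dTC}{\mathrm{dTC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\dsecat}{\mathrm{dsecat}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}
\title[On the bounds for parametrized distributional complexity]{On the bounds for\\ parametrized distributional complexity}
\author{Claude}
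\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Daundkar and Jauhari that bound the sequential parametrized distributional complexity of a fibration. We derive the cohomological lower bound, with arbitrary coefficients, from one identity of Alexander--Spanier cochains, and its rational form from a second identity that involves no symmetric products. We derive the equivariant upper bound, with its square removed, from one formula. We also recover the applications to Fadell--Neuwirth fibrations, sphere bundles, and real projective bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A motion planning algorithm tells a robot how to visit a given list of positions. It can rarely do so continuously in the positions, and the topological complexity of Farber~\cite{F} and its sequential version due to Rudyak~\cite{R} count the continuous rules that are needed. When the robot is subject to external conditions, its positions form the fibers of a fibration $p\colon E\to B$. The count then becomes the sequential parametrized topological complexity $\TC_r[p\colon E\to B]$ of Cohen, Farber, and Weinberger~\cite{CFW} and Farber and Paul~\cite{FP1}.

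Dranishnikov and Jauhari~\cite{DJ}, and independently Knudsen and Weinberger~\cite{KW}, proposed to let the algorithm return a probability distribution on finitely many paths, depending continuously on the input. Counting these paths in the parametrized setting gives the \emph{sequential parametrized distributional complexity} $\dTC_r[p\colon E\to B]$ of Daundkar and Jauhari~\cite{DaJ}.

\subsection{The two bounds and their known proofs}
The main finding of~\cite{DaJ} is that $\dTC_r$ behaves like $\TC_r$ on Fadell--Neuwirth fibrations and sphere bundles, but can be far smaller on real projective bundles. Each half rests on one theorem, and we reprove both. The first~\cite[Theorem~5.1]{DaJ} says that for any ring $R$,
\begin{equation}\label{eq:lower}
c\ell_R\left(\mathrm{Im}(\delta_{n!}^*)\cap\Ker(\Delta_r^*)\right)\ge n\implies \dTC_r[p\colon E\to B]\ge n.
\end{equation}
Here $\Delta_r\colon E\to E^r_B$ and $\delta_{n!}\colon E^r_B\to SP^{n!}(E^r_B)$ are the diagonal maps into the fiber power and its symmetric product, and $c\ell_R$ is the cup-length. The applications use its consequence~\cite[Proposition~6.2]{DaJ} that, for finite complexes,
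\begin{equation}\label{eq:rational}
c\ell_\Q\left(\Ker(\Delta_r^*)\right)\le\dTC_r[p\colon E\to B].
\end{equation}
The second~\cite[Theorem~8.1]{DaJ} says that for a bundle with fiber $F$ and structure group $G$,
\begin{equation}\label{eq:upper}
\dTC_r[p\colon E\to B]\le(\dTC_{G,r}(F)+1)^2-1,
\end{equation}
where $\dTC_{G,r}(F)$ is the equivariant distributional complexity of the fiber.

The proof of~\eqref{eq:lower} in~\cite{DaJ} follows a method from~\cite{DJ}, which is also used in~\cite{J} and~\cite{JO}. One takes the set $A_i$ of inputs for which exactly $i$ paths are returned, forgets the weights, deforms $A_i$ inside the symmetric product, and multiplies cohomology classes relative to the sets $A_i$. The last step needs care because these sets need not be open. The closest work to ours is that of Daundkar and Garc\'ia-Calcines~\cite[Section~3]{DGC}, who treat arbitrary fibrations. They replace the deformations by lifts, prove that the lifts are continuous on $A_i$, and justify the relative product with Spanier's tautness theorem~\cite{Sp2}. To reach~\eqref{eq:rational}, both papers need a further theorem on the rational cohomology of symmetric products. It comes from the Dold--Thom theorem in~\cite{DJ}, and from the cohomology of orbit spaces in~\cite[Section~4]{DGC}.

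\subsection{Features of the new proofs}
We keep the sets $A_i$ of~\cite{DJ} and the use of lifts from~\cite{DGC}, but we never restrict a class to $A_i$. Instead, we select at most $i$ of the returned paths at \emph{every} input, by a rule that is continuous at the points of $A_i$ and may be discontinuous elsewhere (Lemma~\ref{lem:select}). Alexander--Spanier cochains can be pulled back along any function, a freedom that Spanier also exploits in his treatment of tautness~\cite[Section~6.6]{Sp}. So the selection directly produces cocycles whose product is locally zero.

This proves~\eqref{eq:lower} without tautness, relative cohomology, or exact sequences. The only theorem about cohomology that it uses is homotopy invariance. Summing over the same selection, as in the classical transfer for finite coverings~\cite[Section~3.G]{H}, shows that
\[
\dTC_r[p\colon E\to B]<n\implies n!\,\alpha_1\cdots\alpha_n=0
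\]
for all positive-degree classes $\alpha_i\in\Ker(\Delta_r^*)$, with any coefficients. Hence~\eqref{eq:rational} needs neither symmetric products nor finiteness. Both statements are proved in Section~\ref{sec:lower}, and they are applied in Section~\ref{sec:examples}.

The square in~\eqref{eq:upper} comes from multiplying measures on the paths in $F$ with measures on the principal bundle. In Section~\ref{sec:upper}, we observe that this step can be dropped. The argument that Farber and Oprea gave for $\TC_r$ in~\cite[Theorem~3.4]{FO} applies directly to measures and yields
\[
\dTC_r[p\colon E\to B]\le\dTC_{G,r}(F).
\]
For real projective bundles, this lowers the bound $2^{2r-2}-1$ of~\cite{DaJ} to $2^{r-1}-1$.

\subsection{Notations and conventions}
A \emph{map} is continuous, whereas a \emph{function} need not be. Rings are commutative and unital, $I=[0,1]$, and $r\ge2$. As in the definitions of~\cite{DaJ}, total spaces of fibrations are metric. Cohomology is Alexander--Spanier cohomology, in which~\eqref{eq:lower} is stated. It agrees with singular cohomology on spaces of CW homotopy type~\cite[Chapter~6]{Sp}, and $E^r_B$ is such a space when $E$ and $B$ are~\cite[Lemma~36]{M}.

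\section{Preliminaries}\label{sec:prelim}

\subsection{Distributional sectional category}
For a metric space $Y$, let $\B_n(Y)$ be the set of probability measures $\sum\lambda_jy_j$ on $Y$ that are carried by at most $n$ points. The points of positive weight are the \emph{atoms}. The L\'evy--Prokhorov distance $\dist(\mu,\nu)$ is the infimum of those $\varepsilon>0$ for which
\[
\mu(C)\le\nu(C^\varepsilon)+\varepsilon\quad\text{and}\quad\nu(C)\le\mu(C^\varepsilon)+\varepsilon
\]
for all Borel sets $C$, where $C^\varepsilon$ is the open $\varepsilon$-neighborhood of $C$. Taking $C=\{y\}$ gives
\begin{equation}\label{eq:atom}
\dist(\mu,\nu)<\varepsilon<\mu(\{y\})\implies\nu\text{ has an atom at distance less than $\varepsilon$ from }y.
\end{equation}

An \emph{$n$-distributed section} of a map $q\colon Y\to X$ is a map $s\colon X\to\B_n(Y)$ such that all atoms of $s(x)$ lie in $q^{-1}(x)$. The \emph{distributional sectional category} $\dsecat(q)$ is the least $n$ for which an $(n+1)$-distributed section exists~\cite{J}. If $X$ is paracompact, then $\dsecat(q)\le\secat(q)$, since local sections can be weighted by a partition of unity.

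\subsection{Parametrized and equivariant complexities}
For a fibration $p\colon E\to B$, let $E^r_B$ be the space of $r$-tuples lying in one fiber, and let $E^I_B$ be the space of paths lying in one fiber, with the supremum metric. Let $\Pi_r\colon E^I_B\to E^r_B$ evaluate a path at the times $\frac{j-1}{r-1}$ for $1\le j\le r$. Then
\[
\TC_r[p\colon E\to B]:=\secat(\Pi_r)\quad\text{and}\quad\dTC_r[p\colon E\to B]:=\dsecat(\Pi_r).
\]
For a metric $G$-space $F$, the number $\dTC_{G,r}(F)$ is the least $n$ for which the analogous evaluation $F^I\to F^r$ has a $G$-equivariant $(n+1)$-distributed section.

\subsection{Alexander--Spanier cochains}
We recall the definitions from~\cite[Sections~6.4 and~6.5]{Sp}. A $k$-cochain on a space $X$ is any function $a\colon X^{k+1}\to R$. The coboundary and the product are
\begin{align*}
(\dd a)(x_0,\dots,x_{k+1})&=\sum\nolimits_j(-1)^ja(x_0,\dots,\widehat{x_j},\dots,x_{k+1}),\\
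(ab)(x_0,\dots,x_{k+l})&=a(x_0,\dots,x_k)\,b(x_k,\dots,x_{k+l}).
\end{align*}
We say that $a$ \emph{vanishes near} $x$ if it is zero on all tuples from some neighborhood of $x$, and that $a$ is \emph{locally zero} if it vanishes near every point. The ring $H^*(X;R)$ is the cohomology of all cochains modulo the locally zero ones. Homotopic maps induce the same homomorphism on it. The following two facts are immediate from the definitions.
\begin{enumerate}
\item[(A)] Any function $t\colon X\to Z$ pulls back cochains, and $t^*\dd=\dd t^*$. If $t$ is continuous at $x$ and $b$ vanishes near $t(x)$, then $t^*b$ vanishes near $x$.
\item[(B)] Let $X=A_1\cup\dots\cup A_n$. If each class $\alpha_i$ has a representative that vanishes near every point of $A_i$, then $\alpha_1\cdots\alpha_n=0$, because the product of these representatives is locally zero.
\end{enumerate}

\section{Cohomological lower bounds}\label{sec:lower}
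We write the points of the symmetric product $SP^N(X)=X^N/S_N$ as formal sums of $N$ points of $X$, so that the diagonal map is $\delta_N(x)=Nx$. In this section, we prove the following. Part~(a) is~\eqref{eq:lower}.

\begin{theorem}\label{th:lower}
Let $p\colon E\to B$ be a fibration and $R$ a ring, and let $\alpha_1,\dots,\alpha_n\in H^*(E^r_B;R)$ be classes of positive degrees with $\Delta_r^*(\alpha_i)=0$. Then $\dTC_r[p\colon E\to B]\ge n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha_1\cdots\alpha_n\ne0$ and every $\alpha_i$ lies in the image of $\delta_{n!}^*$;
\item[(b)] $n!\,\alpha_1\cdots\alpha_n\ne0$.
\end{enumerate}
\end{theorem}

The proof needs one lemma, which selects atoms from a measure.

\begin{lemma}\label{lem:select}
Let $Y$ be a metric space and $1\le i\le n$. One can assign to every $\mu\in\B_n(Y)$ a non-empty set $T_i(\mu)$ of at most $i$ of its atoms so that the following holds. If $\mu_0$ has exactly $i$ atoms and $V_1,\dots,V_i$ are disjoint neighborhoods of them, then for all $\mu$ close enough to $\mu_0$, the set $T_i(\mu)$ consists of one point from each $V_j$.
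\end{lemma}

\begin{proof}
The probability measures carried by at most $i$ of the atoms of $\mu$ form a finite union of simplices, which is compact. Let $\mu'$ be one of them nearest to $\mu$, and let $T_i(\mu)$ be the set of atoms of $\mu'$.

Write $\mu_0=\sum_{j=1}^i\lambda_jy_j$. Choose $\varepsilon>0$ such that, for each $j$, we have $3\varepsilon<\lambda_j$ and $V_j$ contains the $3\varepsilon$-ball about $y_j$. Suppose $\dist(\mu,\mu_0)<\varepsilon$. By~\eqref{eq:atom}, each $y_j$ can be moved by less than $\varepsilon$ to an atom of $\mu$. This turns $\mu_0$ into a candidate $\nu$ for $\mu'$ with $\dist(\nu,\mu_0)\le\varepsilon$. Hence $\dist(\mu',\mu)\le\dist(\nu,\mu)<2\varepsilon$, and so $\dist(\mu',\mu_0)<3\varepsilon$. By~\eqref{eq:atom} again, $\mu'$ has an atom in each $V_j$. It has at most $i$ atoms, so it has no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
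Write $q\colon Y\to X$ for $\Pi_r\colon E^I_B\to E^r_B$, and suppose that $q$ has an $n$-distributed section $s$. Then $X$ is covered by the sets
\[
A_i=\{x\in X\mid s(x)\text{ has exactly $i$ atoms}\},\qquad1\le i\le n.
\]
We will contradict the hypothesis by means of~(B). Fix $i$, and put $T(x)=T_i(s(x))\subset q^{-1}(x)$. Define $\rho\colon X\to X$ by $\rho(e_1,\dots,e_r)=(e_1,\dots,e_1)$. Then $\rho^*\alpha_i=0$, and shrinking each path to its initial point shows that $q\simeq\rho q$. In particular, $q^*\alpha_i=0$.

\smallskip
(a) Put $N=n!$ and $Q=SP^N(q)$, and let $\alpha_i=\delta_N^*\beta$. Since $Q\simeq SP^N(\rho)\circ Q$, the class $\beta-SP^N(\rho)^*\beta$ lies in $\Ker(Q^*)$, and $\delta_N^*$ sends it to $\alpha_i-\rho^*\alpha_i=\alpha_i$. Represent this class by a cochain $c$, and choose a cochain $b$ on $SP^N(Y)$ such that $Q^*c-\dd b$ is locally zero. The function
\[
t\colon X\to SP^N(Y),\qquad t(x)=\frac{N}{|T(x)|}\sum_{y\in T(x)}y,
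\]
satisfies $Q\circ t=\delta_N$, and it is continuous at every point of $A_i$ by Lemma~\ref{lem:select}. Now
\[
\delta_N^*c-\dd(t^*b)=t^*(Q^*c-\dd b).
\]
The left side represents $\alpha_i$, and the right side vanishes near every point of $A_i$ by~(A). Thus~(B) gives $\alpha_1\cdots\alpha_n=0$, a contradiction.

\smallskip
(b) Represent $\alpha_i$ by a $k$-cochain $a$, and choose a $(k-1)$-cochain $b$ on $Y$ such that $q^*a-\dd b$ is locally zero. For $x\in X$ and $y\in Y$, let $\pi_xy$ be a point of $T(x)$ nearest to $y$. Define a $(k-1)$-cochain on $X$ by
\[
h(x_1,\dots,x_k)=\sum_{y\in T(x_1)}b(\pi_{x_1}y,\dots,\pi_{x_k}y).
\]
Let $x_0\in A_i$, and let $V_1,\dots,V_i$ be the $\varepsilon$-balls about the atoms of $s(x_0)$. Take $\varepsilon$ so small that these atoms are more than $4\varepsilon$ apart and $q^*a=\dd b$ on tuples from each $V_j$. By Lemma~\ref{lem:select}, for $x$ in a neighborhood $U$ of $x_0$ we have $T(x)=\{\sigma_1(x),\dots,\sigma_i(x)\}$ with $\sigma_j(x)\in V_j$. The spacing of the balls gives $\pi_{x'}\sigma_j(x)=\sigma_j(x')$ for $x,x'\in U$. Since $q\sigma_j(x)=x$, on tuples from $U$ we get
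\[
h=\sum_{j=1}^i\sigma_j^*b\qquad\text{and}\qquad\dd h=\sum_{j=1}^i\sigma_j^*q^*a=i\cdot a.
\]
So $i\cdot a-\dd h$ represents $i\cdot\alpha_i$ and vanishes near every point of $A_i$. Thus~(B) gives $n!\,\alpha_1\cdots\alpha_n=0$, a contradiction.
\end{proof}

Part~(b) immediately gives~\eqref{eq:rational} in the following more general form.

\begin{corollary}\label{cor:rational}
For any fibration $p\colon E\to B$, we have $c\ell_\Q(\Ker(\Delta_r^*))\le\dTC_r[p\colon E\to B]$.
\end{corollary}

\begin{remark}
Paths were used only to obtain classes in $\Ker(Q^*)$ and $\Ker(q^*)$. For such classes, the proof applies to any map $q\colon Y\to X$ with $Y$ metric. So it also gives the lower bounds to $\dsecat(q)$ from~\cite[Sections~3 and~4]{DGC}.
\end{remark}

\section{Examples and computations}\label{sec:examples}
We now apply Corollary~\ref{cor:rational}. Coefficients in this section are rational unless stated otherwise.

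\subsection{Calculations for Fadell--Neuwirth fibrations}
Let $F(\R^d,k)$ be the space of $k$ distinct ordered points in $\R^d$, and let $p\colon E=F(\R^d,m+n)\to B=F(\R^d,m)$ forget the last $n$ points. For $m,d\ge2$ and $n\ge1$, Farber and Paul proved in~\cite[Theorem~8.1]{FP1} and~\cite[Theorem~1.3]{FP2} that
\begin{equation}\label{eq:fp}
\TC_r[p\colon E\to B]=\begin{cases}rn+m-1&\text{if $d$ is odd,}\\ rn+m-2&\text{if $d$ is even.}\end{cases}
\end{equation}

\begin{proposition}[{\cite[Proposition~6.3]{DaJ}}]\label{prop:fn}
For these fibrations, $\dTC_r[p\colon E\to B]$ equals $\TC_r[p\colon E\to B]$.
\end{proposition}

We use~\eqref{eq:fp} only as an upper bound. For the lower bound, the proof in~\cite{DaJ} relies on computations from~\cite{FP1} in the ring $H^*(E^r_B)$. We avoid these by testing on one product of spheres, of the ``planetary'' kind familiar from the homology of configuration spaces~\cite{FH},~\cite{Si}.

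\begin{proof}[Proof of Proposition~\ref{prop:fn}]
A point of $E^r_B$ consists of obstacles $o_1,\dots,o_m$ and, for each stage $1\le l\le r$, robots $z^l_1,\dots,z^l_n$ that avoid each other and the obstacles. Put $K=rn+m-2$. Let $M=(S^{d-1})^{K+1}$, with coordinates $w$, $u^l_j$, and $v_3,\dots,v_m$. Define $f\colon M\to E^r_B$ by placing two clusters far apart:
\begin{align*}
&o_1=0,\qquad z^1_j=ju^1_j,\qquad o_i=z^1_1+v_i/i\quad(i\ge3);\\
&o_2=(2n+2)w,\qquad z^l_j=o_2+ju^l_j\quad(l\ge2).
\end{align*}
Let $\omega(a,b)$ be the pullback of a fixed generator of $H^{d-1}(S^{d-1})$ under the map $(b-a)/|b-a|$. The $K$ classes
\[
\omega(o_1,z^1_j)-\omega(o_1,z^2_j),\qquad\omega(o_2,z^l_j)-\omega(o_2,z^1_j),\qquad\omega(z^1_1,o_i)-\omega(z^2_1,o_i),
\]
where $1\le j\le n$, $2\le l\le r$, and $3\le i\le m$, lie in $\Ker(\Delta_r^*)$. Call them $\zeta_1,\dots,\zeta_K$.

On $M$, the first direction in these differences is $u^1_j$, $u^l_j$, and $v_i$, respectively. The second direction joins the two clusters, so it is homotopic to $\pm w$. Hence $f^*\zeta_k=x_k\pm x_0$, where $x_0,\dots,x_K$ are the standard generators of $H^*(M)$ and $x_0$ corresponds to $w$. The monomial $x_1\cdots x_K$ occurs in $f^*(\zeta_1\cdots\zeta_K)$ with coefficient $1$, so $\zeta_1\cdots\zeta_K\ne0$. If $d$ is odd, then $(x_1\pm x_0)^2=\pm2x_0x_1$, and so
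\[
f^*(\zeta_1^2\zeta_2\cdots\zeta_K)=\pm2x_0x_1\cdots x_K\ne0.
\]
In both cases, Corollary~\ref{cor:rational} gives a lower bound equal to~\eqref{eq:fp}.
\end{proof}

\subsection{Calculations for sphere bundles}
Let $\dot\xi\colon\dot E\to B$ be the unit sphere bundle of an oriented vector bundle of rank at least $2$ over a finite CW complex. Let $\eta$ be the oriented vector bundle over $\dot E$ whose fiber at $e$ is $e^\perp$. Let $\mathfrak e$ be its rational Euler class, and let $\mathfrak h\ge0$ be the largest integer with $\mathfrak e^{\mathfrak h}\ne0$.

\begin{proposition}\label{prop:sphere}
We have $\dTC_r[\dot\xi\colon\dot E\to B]\ge\mathfrak h+r-1$.
\end{proposition}

This contains the bound of~\cite[Proposition~6.8]{DaJ}, which uses the integral Euler class and assumes that $\dot\xi$ has a section and $H^*(B;\Z)$ is torsion-free. In that case $H^*(\dot E;\Z)$ is torsion-free by the Gysin sequence, so the integral and rational heights agree. The product below is essentially the one used for $\TC_r$ in~\cite{FW} and~\cite{FP3}.

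\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Stereographic projection from the first coordinate identifies the bundle $\dot E^2_B\to\dot E$ with the fiberwise one-point compactification of $\eta$, and the diagonal with the section at infinity. So the Thom class of $\eta$ gives a class $u\in H^*(\dot E^2_B)$ that vanishes on the diagonal, restricts to a generator on each fiber, and satisfies $u^2=\mathfrak eu$. For $2\le j\le r$, let $u_j\in\Ker(\Delta_r^*)$ be its pullback under $(e_1,\dots,e_r)\mapsto(e_1,e_j)$. By the Leray--Hirsch theorem~\cite[Theorem~4D.1]{H}, the square-free monomials in the $u_j$ form a basis of $H^*(\dot E^r_B)$ over $H^*(\dot E)$. Hence
\[
u_2^{\mathfrak h+1}u_3\cdots u_r=\mathfrak e^{\mathfrak h}u_2\cdots u_r\ne0,
\]
and Corollary~\ref{cor:rational} applies.
\end{proof}

\section{An equivariant upper bound}\label{sec:upper}
In this section, we prove the following strengthening of~\eqref{eq:upper}.

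\begin{theorem}\label{th:upper}
Let $F$ be a $G$-space, and let $p\colon E\to B$ be the bundle with fiber $F$ associated with a principal $G$-bundle $P\to B$. Then
\[
\dTC_r[p\colon E\to B]\le\dTC_{G,r}(F).
\]
\end{theorem}

To check continuity, we use the standard portmanteau criterion.
\begin{enumerate}
\item[(C)] A function $s$ with values in $\B_n(Y)$ is continuous if and only if $x\mapsto s(x)(U)$ is lower semicontinuous for every open set $U\subset Y$.
\end{enumerate}
For finitely supported measures this is elementary. Given $\mu=\sum\lambda_jy_j$ and $U$, the inequality $\dist(\mu,\nu)<\varepsilon$ implies $\nu(U)\ge\mu(U)-\varepsilon$ once $\varepsilon$ is small. Conversely, if the $\varepsilon$-balls about the $y_j$ are disjoint and have $\nu$-measures at least $\lambda_j-\varepsilon/n$, then $\dist(\mu,\nu)\le\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $s\colon F^r\to\B_n(F^I)$ be an equivariant $n$-distributed section. We view each $u\in P$ over $b\in B$ as a homeomorphism $u\colon F\to p^{-1}(b)$. For $e_1,\dots,e_r\in p^{-1}(b)$, put
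\[
S(e_1,\dots,e_r)=u_*\,s(u^{-1}e_1,\dots,u^{-1}e_r).
\]
Two choices of $u$ differ by an element of $G$, so $S$ is well defined by equivariance. This measure has at most $n$ atoms, all of which lie in $\Pi_r^{-1}(e_1,\dots,e_r)$.

Over an open set $W\subset B$ that trivializes $P$, the spaces $E^r_B$ and $E^I_B$ become $W\times F^r$ and $W\times F^I$, and $S(b,x)$ is the copy of $s(x)$ in $\{b\}\times F^I$. Given an open set $U$ and a point $(b_0,x_0)$, choose an open box $W'\times V\subset U$, with $b_0\in W'$, that contains the finitely many atoms of $S(b_0,x_0)$ lying in $U$. Then $S(b,x)(U)\ge s(x)(V)$ for $b\in W'$, with equality at $(b_0,x_0)$. So $S$ is continuous by~(C), and it is an $n$-distributed section of $\Pi_r$.
\end{proof}

Finally, we treat real projective bundles. The following statement contains~\cite[Proposition~8.3]{DaJ}, where the structure group is $SO(n)\subset O(n+1)$. Its proof takes the weights that Knudsen and Weinberger use for $r=2$ in~\cite[Section~6]{KW} and multiplies them along consecutive stages, as in~\cite[Proposition~3.9]{J}.

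\begin{proposition}\label{prop:projective}
If $p\colon E\to B$ is a bundle with fiber $\R P^n$ and structure group $O(n+1)$, then
\[
\dTC_r[p\colon E\to B]\le2^{r-1}-1\qquad\text{and}\qquad\TC_r[p\colon E\to B]\ge n(r-1).
\]
So the two invariants differ for $n>(2^{r-1}-1)/(r-1)$, by a gap that tends to infinity with $n$.
\end{proposition}

\begin{proof}
Given lines $\ell_1,\dots,\ell_r\in\R P^n$, there are $2^r$ tuples $v=(v_1,\dots,v_r)$ of unit vectors $v_j\in\ell_j$. Put
\[
\lambda_v=2^{-r}\prod_{j=1}^{r-1}\bigl(1+\langle v_j,v_{j+1}\rangle\bigr)\ge0.
\]
Summing over $v_r,v_{r-1},\dots,v_1$ in turn gives $\sum_v\lambda_v=1$. If $\lambda_v>0$, then no two consecutive $v_j$ are antipodal. In that case the polygonal path that reaches $v_j$ at time $\frac{j-1}{r-1}$ avoids the origin, and it defines a path $\gamma_v$ in $\R P^n$. Set
\[
s(\ell_1,\dots,\ell_r)=\sum_{\lambda_v>0}\lambda_v\gamma_v.
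\]
This measure has at most $2^{r-1}$ atoms because $\gamma_{-v}=\gamma_v$, and the formula is $O(n+1)$-equivariant. Locally, the tuples $v$ depend continuously on the lines, and $\gamma_v$ depends continuously on $v$ where $\lambda_v>0$. So $s$ is continuous by~(C), and Theorem~\ref{th:upper} gives the first inequality.

The second follows by restricting to a fiber and using the standard bound
\[
\TC_r(\R P^n)\ge\cat\bigl((\R P^n)^{r-1}\bigr)=n(r-1),
\]
see~\cite{BGRT}.
\end{proof}

\end{document}
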